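\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}

\begin{document}

\title[Mahler's and Koksma's classifications: a short proof]
{A short proof that Mahler's and Koksma's classifications of power series coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bell and Bugeaud proved that Mahler's and Koksma's classifications agree in $\F_q((T^{-1}))$,
that the underlying exponents satisfy $w_n - n + 1 \le w_n^* \le w_n$, and that $w_n^*$ does not
change when approximants outside $\F_q((T^{-1}))$ are allowed. We derive these three results from
one estimate for a resultant. The proof is self-contained and makes no distinction between
separable and inseparable polynomials.
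\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways of sorting complex numbers by their Diophantine properties.
That of Mahler \cite{Mah32} looks at how small integer polynomials can be at a number, and that
of Koksma \cite{Ko39} at how close algebraic numbers can come to it. They lead to the same four
classes; see \cite[Chapter 3]{BuLiv}. This note concerns the corresponding statement for power
series over a finite field, where Mahler's classification was studied by Bundschuh \cite{Bund78}.

Let $q$ be a power of a prime $p$ and put $K = \F_q((T^{-1}))$. We equip $K$ with the absolute
value for which a series with leading term $aT^k$ has absolute value $q^k$, and we write
$C_\infty$ for the completion of an algebraic closure of $K$. The height $H(P)$ of a polynomial
$P(X)$ is the largest absolute value of a coefficient of $P(X)$. An element $\alpha$ of $C_\infty$
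is called algebraic if it is algebraic over $\F_q(T)$. It is then a root of an irreducible element
$P_\alpha(X)$ of $\F_q[T][X]$, unique up to a factor in $\F_q^\times$. The degree of $\alpha$ and
its height $H(\alpha)$ are those of $P_\alpha(X)$.

\begin{definition}
\label{Def:exp}
For $\xi$ in $K$, an integer $n \ge 1$, and a real number $w$, consider the inequalities
\begin{align}
0 < |P(\xi)| &< H(P)^{-w}, \label{eq:M} \\
0 < |\xi - \alpha| &< H(\alpha)^{-w-1}. \label{eq:K}
\end{align}
The exponent $w_n(\xi)$ is the supremum of the $w$ such that \eqref{eq:M} holds for infinitely
many $P(X)$ in $\F_q[T][X]$ of degree at most $n$. The exponent $w_n^*(\xi)$ (resp.,
$w_n^@(\xi)$) is the supremum of the $w$ such that \eqref{eq:K} holds for infinitely many
algebraic $\alpha$ in $K$ (resp., in $C_\infty$) of degree at most $n$.
\end{definition}

Put
$$
w(\xi) = \limsup_{n \to \infty} \frac{w_n(\xi)}{n}, \qquad
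w^*(\xi) = \limsup_{n \to \infty} \frac{w_n^*(\xi)}{n}.
$$
The series $\xi$ is in the class $A$ if $w(\xi) = 0$, and in the class $S$ if
$0 < w(\xi) < \infty$. When $w(\xi) = \infty$, it is in the class $T$ if every $w_n(\xi)$ is
finite, and in the class $U$ otherwise. The same rules applied to $w^*$ and $w_n^*$ define
Koksma's classes $A^*$, $S^*$, $T^*$, $U^*$.

Bell and Bugeaud \cite[Theorems 1.3 and 1.4]{BB} established the next two results, the second of
which solved a problem of Ooto \cite[Problem 5.9]{Oo17}.

\begin{theorem}
\label{Th:field}
The equality $w_n^*(\xi) = w_n^@(\xi)$ holds for all $\xi$ in $K$ and all $n \ge 1$.
\end{theorem}

\begin{theorem}
\label{Th:classes}
As subsets of $K$, we have $A = A^*$, $S = S^*$, $T = T^*$, and $U = U^*$.
\end{theorem}

Our purpose is to give a simpler proof. Both theorems follow in a few lines from the inequalities
below, which we prove directly.

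\begin{theorem}
\label{Th:ineq}
For all $\xi$ in $K$ and all $n \ge 1$, we have
$$
\max \Bigl\{ w_n(\xi) - n + 1, \ \frac{w_n(\xi) - 1}{2} \Bigr\} \le w_n^*(\xi) \le w_n(\xi).
$$
\end{theorem}

Without the second term of the maximum, this is \cite[Theorem 1.5]{BB}. Earlier, Ooto
\cite[Proposition 5.6]{Oo17} had bounded $w_n^@(\xi)$ from below with $w_n(\xi)$ divided by the
largest power of $p$ not exceeding $n$. The second term is a weak form of an inequality of
Wirsing \cite{Wir61}.

The proof in \cite{BB} has three stages. Cartier operators are used to replace a polynomial that
is small at $\xi$ by a separable one. The classical estimate for separable polynomials then gives
a root in $C_\infty$ close to $\xi$. Finally, Theorem \ref{Th:field} is needed to return to $K$.
That theorem is deduced from Krasner's lemma and the bound $w_n^@(\xi) \ge (w_n(\xi)+1)/2$, for
$\xi$ not algebraic of degree at most $n$. This bound is obtained in turn by modifying
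Guntermann's adaptation \cite{Gu96} of Wirsing's method.

We keep only the starting point of Wirsing's method: an irreducible polynomial $P(X)$ that is
small at $\xi$ is paired with a polynomial $Q(X)$ of smaller height given by the box principle,
and their resultant is estimated. Our observation is that this one estimate does the work of all
three stages. It forces a root of $P(X)Q(X)$ nearest to $\xi$ to lie in $K$, and it shows that this
root is close enough to $\xi$ to give both lower bounds. The resultant is nonzero whether or not
$P(X)$ is separable, so Cartier operators and discriminants are not needed. Since the weak form of
Wirsing's inequality suffices, his analysis of cases is not needed either.

The deduction of Theorem \ref{Th:field} from an inequality of Wirsing type follows the idea of
Bell and Bugeaud. For other uses of Wirsing's method, see Morrison \cite{Mo78} in the $p$-adic
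case, Po\"els \cite{Po24} in the real case, and Dixit \cite{Di26}, who combines generalized
resultants with Hensel's lemma to produce approximants in $\Q_p$.

Section 2 contains the lemmas, and the three theorems are proved in Section 3.

From now on, a \emph{polynomial} is a nonzero element of $\F_q[T][X]$, unless stated otherwise.
Its degree is taken with respect to $X$, and its roots are listed in $C_\infty$ \emph{with
multiplicity}. It is called irreducible if it has positive degree and is irreducible in
$\F_q[T][X]$. There are finitely many polynomials of bounded degree and height, so constant
factors in \eqref{eq:M} and \eqref{eq:K} do not affect the exponents.

\section{Auxiliary results}

We use two textbook facts; see \cite[Sections 1.2 and 1.6]{BoGu}. The absolute value of the
complete field $K$ extends uniquely to every finite extension of $K$, and the height is
multiplicative on $C_\infty[X]$ (Gauss's lemma). If $\alpha$ is a root of a polynomial $P(X)$,
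then $P_\alpha(X)$ divides $P(X)$ in $\F_q[T][X]$, and therefore
\begin{equation} \label{eq:height}
H(\alpha) \le H(P).
\end{equation}

For a fixed $a$ in $\F_q[T]$, the automorphism $P(X) \mapsto P(X+a)$ of $\F_q[T][X]$ changes the
heights of polynomials of degree at most $n$ by bounded factors. Thus $\xi$ and $\xi - a$ have the
same exponents, and \emph{we assume throughout that $\xi$ is in $K$ and $|\xi| \le 1$}. For
$\alpha$ in $C_\infty$, put
$$
\delta(\alpha) = \min \{1, |\xi - \alpha|\}.
$$
The first four lemmas are standard, and we include their proofs.

\begin{lemma}
\label{lem:res}
If $P(X)$ is a polynomial with roots $\alpha_1, \ldots, \alpha_k$, then
\begin{equation} \label{eq:value}
|P(\xi)| = H(P) \prod_{i} \delta(\alpha_i).
\end{equation}
If $Q(X)$ is a polynomial with roots $\beta_1, \ldots, \beta_\ell$, none of which is a root of
$P(X)$, then
\begin{equation} \label{eq:res}
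1 \le H(P)^\ell \, H(Q)^k \prod_{i,j} \max \{\delta(\alpha_i), \delta(\beta_j)\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $|\alpha|_+ = \max\{1, |\alpha|\}$, and let $a$ and $b$ be the leading coefficients of
$P(X)$ and $Q(X)$. By Gauss's lemma, $H(P) = |a| \prod_i |\alpha_i|_+$ and
$H(Q) = |b| \prod_j |\beta_j|_+$. Since $|\xi| \le 1$, we have
$|\xi - \alpha| = |\alpha|_+ \, \delta(\alpha)$ for every $\alpha$. This gives \eqref{eq:value},
and also
$$
|\alpha_i - \beta_j| \le \max\{|\xi - \alpha_i|, |\xi - \beta_j|\}
\le |\alpha_i|_+ \, |\beta_j|_+ \max \{\delta(\alpha_i), \delta(\beta_j)\}.
$$
The resultant $a^\ell b^k \prod_{i,j} (\alpha_i - \beta_j)$ is a nonzero element of $\F_q[T]$.
Its absolute value is thus at least $1$, and \eqref{eq:res} follows.
\end{proof}

\begin{lemma}
\label{lem:conj}
Let $P(X)$ be a polynomial with roots $\alpha_1, \ldots, \alpha_k$. If $\alpha_i$ is not in $K$,
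then $\delta(\alpha_j) = \delta(\alpha_i)$ for some index $j \ne i$.
\end{lemma}

\begin{proof}
The minimal polynomial of $\alpha_i$ over $K$ divides $P(X)$ in $K[X]$ and has degree at least
$2$. It therefore vanishes at $\alpha_j$ for some $j \ne i$ (possibly with $\alpha_j = \alpha_i$).
The $K$-isomorphism $K(\alpha_i) \to K(\alpha_j)$ sending $\alpha_i$ to $\alpha_j$ fixes $\xi$, and
it preserves absolute values by the uniqueness of their extension. Hence
$|\xi - \alpha_j| = |\xi - \alpha_i|$.
\end{proof}

\begin{lemma}
\label{lem:box}
Assume that $\xi$ is not algebraic of degree at most $n$, and let $H = q^h$ with $h$ a positive
integer. There is a polynomial $Q(X)$ of degree at most $n$ with
$$
H(Q) < H \quad \hbox{and} \quad 0 < |Q(\xi)| \le H^{-n}.
$$
In particular, $w_n(\xi) \ge n$.
\end{lemma}

\begin{proof}
Together with $0$, the polynomials $Q(X)$ of degree at most $n$ and height less than $H$ form an
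$\F_q$-vector space of dimension $(n+1)h$, and they all satisfy $|Q(\xi)| \le q^{h-1}$. The
vanishing of the coefficients of $T^{h-1}, T^{h-2}, \ldots, T^{-nh+1}$ in $Q(\xi)$ amounts to
$(n+1)h - 1$ linear equations, which have a nonzero solution. We have $Q(\xi) \ne 0$ by assumption.
Letting $h$ tend to infinity gives the last assertion.
\end{proof}

The next reduction goes back to Wirsing \cite{Wir61}.

\begin{lemma}
\label{lem:irr}
Assume that $\xi$ is not algebraic of degree at most $n$, and let $0 < w < w_n(\xi)$. There are
irreducible polynomials $P(X)$ of degree at most $n$ and of arbitrarily large height with
$|P(\xi)| \le H(P)^{-w}$.
\end{lemma}

\begin{proof}
Otherwise, there is $c$ in $(0,1]$ such that the multiplicative function
$f(P) = |P(\xi)| \, H(P)^w$ is at least $c$ on all irreducible polynomials of degree at most $n$.
Any polynomial $P(X)$ of degree at most $n$ is a product of at most $n$ of these and of a nonzero
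element of $\F_q[T]$, at which $f \ge 1$. Hence $f(P) \ge c^n$, which contradicts $w < w_n(\xi)$.
\end{proof}

The last lemma is the heart of the proof. It will be applied to the logarithm of \eqref{eq:res}.

\begin{lemma}
\label{lem:key}
Let $s_1, \ldots, s_k$ and $t_1, \ldots, t_\ell$ be nonnegative real numbers, with sums $\sigma$
and $\tau$ respectively, and let $m$ be the largest of these $k + \ell$ numbers. Assume that, for
some real number $N$,
$$
\sum_{i,j} \min\{s_i, t_j\} \le N < 2 \min\{\sigma, \tau\}.
$$
Then $m$ occurs at most once among the $s_i$ and at most once among the $t_j$. Moreover,
$$
m \ge \sigma + \tau - N \quad \hbox{and} \quad m \ge \sigma/2.
$$
\end{lemma}

\begin{proof}
Arrange both lists in non-increasing order and consider the matrix with entries
$\min\{s_i, t_j\}$. If $s_i \ge t_1$, then its $i$-th row has sum $\tau$. As $N < 2\tau$, this
happens for at most one $i$. Likewise, $t_j \ge s_1$ for at most one $j$. This proves the first
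assertion.

The inequality $m \ge \sigma + \tau - N$ is symmetric in the two lists, so in proving it we may
suppose that $m = s_1$. Then $s_i < t_1$ for $i \ge 2$. The first row has sum $\tau$ and the rest
of the first column has sum $\sigma - m$, whence $\tau + \sigma - m \le N$.

Finally, summing $s_i t_j \le m \min\{s_i, t_j\}$ over $i$ and $j$ gives
$\sigma \tau \le m N \le 2 m \tau$. Since $\tau > 0$, we get $m \ge \sigma/2$.
\end{proof}

\section{Proofs of Theorems \ref{Th:field}, \ref{Th:classes}, and \ref{Th:ineq}}

\begin{proof}[Proof of Theorem \ref{Th:ineq}]
We begin with the main case.

\smallskip
\noindent $\bullet$ \emph{The lower bound when $\xi$ is not algebraic of degree at most $n$.}
Since $w_n(\xi) \ge n$, we can fix a real number $w$ with $n - 1 < w < w_n(\xi)$. By Lemma
\ref{lem:irr}, there is an irreducible polynomial $P(X)$ of degree at most $n$ and of arbitrarily
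large height $H > 1$ with $|P(\xi)| \le H^{-w}$. Take $Q(X)$ from Lemma \ref{lem:box} for this $H$,
and write $H(Q) = H^\theta$, where $0 \le \theta < 1$. Every root of $P(X)$ has height $H$, so by
\eqref{eq:height} it is not a root of $Q(X)$.

Let $\alpha_i$ and $\beta_j$ be the roots of $P(X)$ and $Q(X)$. They differ from $\xi$, so we can
define nonnegative real numbers $s_i$ and $t_j$ by
$$
\delta(\alpha_i) = H^{-s_i}, \qquad \delta(\beta_j) = H^{-t_j}.
$$
By \eqref{eq:value}, their sums satisfy
$$
\sigma \ge w + 1 > n, \qquad \tau \ge n + \theta \ge n,
$$
while \eqref{eq:res} gives
$$
\sum_{i,j} \min\{s_i, t_j\} \le n + n\theta < 2n.
$$
Thus Lemma \ref{lem:key} applies with $N = n + n\theta$. Since
$\sigma + \tau - N \ge w + 1 - (n-1)\theta$, the largest $m$ of the numbers $s_i$ and $t_j$
satisfies
$$
m \ge v, \quad \hbox{where} \quad v = \max \Bigl\{ w - n + 2, \ \frac{w+1}{2} \Bigr\} > 0.
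$$

Let $\gamma$ be a root of $P(X)$ or of $Q(X)$ with $\delta(\gamma) = H^{-m}$. By Lemma
\ref{lem:key}, this value of $\delta$ occurs only once in the list of roots of that polynomial.
Hence $\gamma$ lies in $K$, by Lemma \ref{lem:conj}. It has degree at most $n$ and, by
\eqref{eq:height}, height at most $H$. As $\delta(\gamma) < 1$, we obtain
$$
0 < |\xi - \gamma| = H^{-m} \le H^{-v} \le H(\gamma)^{-v}.
$$
Since $H$ can be taken arbitrarily large, there are infinitely many such $\gamma$, and so
$w_n^*(\xi) \ge v - 1$. It remains to let $w$ tend to $w_n(\xi)$, whether this is finite or not.

\smallskip
\noindent $\bullet$ \emph{The lower bound when $\xi$ is algebraic of degree $d \le n$.}
Let $P(X)$ be a polynomial of degree at most $n$ with $P(\xi) \ne 0$. Apply \eqref{eq:res} with
$Q = P_\xi$ and $\beta_1 = \xi$, and bound the factors with $j \ge 2$ by $1$. In view of
\eqref{eq:value}, we get Liouville's inequality
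$$
1 \le H(P)^{d-1} H(\xi)^n \, |P(\xi)|,
$$
whence $w_n(\xi) \le d - 1$. If $d \ge 2$, then the previous case applies with $d-1$ in place of
$n$. This suffices, because $w_n^*(\xi) \ge w_{d-1}^*(\xi)$ and, by Lemma \ref{lem:box},
$w_{d-1}(\xi) \ge d - 1 \ge w_n(\xi)$. If $d = 1$, then we only need $w_n^*(\xi) \ge 0$. This is
shown by the rational functions $\xi + T^{-h}$, $h \ge 1$, whose heights are at most $H(\xi) q^h$.

\smallskip
\noindent $\bullet$ \emph{The upper bound.}
Suppose that \eqref{eq:K} holds for infinitely many algebraic $\alpha$ of degree at most $n$. They
give infinitely many polynomials $P_\alpha(X)$, of which only finitely many vanish at $\xi$. By
\eqref{eq:value}, the others satisfy
$$
0 < |P_\alpha(\xi)| \le H(\alpha) \, |\xi - \alpha| < H(P_\alpha)^{-w}.
$$
Hence $w \le w_n(\xi)$, and we conclude that $w_n^*(\xi) \le w_n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:field}]
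By definition, $w_n^*(\xi) \le w_n^@(\xi)$. Suppose that \eqref{eq:K} holds for infinitely many
algebraic $\alpha$ in $C_\infty$ of degree at most $n$. We have to show that $w \le w_n^*(\xi)$,
which is clear if infinitely many of them lie in $K$. Otherwise, infinitely many of them lie
outside $K$ and satisfy $P_\alpha(\xi) \ne 0$. For these, Lemma \ref{lem:conj} and
\eqref{eq:value} give
$$
0 < |P_\alpha(\xi)| \le H(\alpha) \, |\xi - \alpha|^2 < H(P_\alpha)^{-2w-1}.
$$
Thus $2w + 1 \le w_n(\xi)$, and Theorem \ref{Th:ineq} yields
$w \le (w_n(\xi) - 1)/2 \le w_n^*(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:classes}]
By Theorem \ref{Th:ineq}, we have $(w_n(\xi) - 1)/2 \le w_n^*(\xi) \le w_n(\xi)$ for every $n$.
Hence $w_n^*(\xi)$ is finite exactly when $w_n(\xi)$ is finite, and
$$
w(\xi)/2 \le w^*(\xi) \le w(\xi).
$$
So $w(\xi)$ and $w^*(\xi)$ are both zero, both positive and finite, or both infinite. The two
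classifications therefore agree.
\end{proof}

\end{document}
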